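\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\bar{\mathcal{S}}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\epi}{\mathrm{epi}}
\newcommand{\dz}{\frac{\mathrm{d}z}{2\pi\mathrm{i}z}}

\begin{document}

\title[The hitting formula for TASEP with inhomogeneous rates]
{A short proof of the random walk hitting formula\\ for TASEP with inhomogeneous rates}
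\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete-time TASEP with Bernoulli jumps whose probabilities vary with the particle and with time.
Bisi, Liao, Saenz and Zygouras proved that its multipoint distributions, for any initial configuration, are Fredholm determinants of a kernel built from a random walk hitting time.
We give a short, self-contained proof of their theorem.
We factor the kernel into one operator per particle, and deduce that the determinant is an expectation over independent Bernoulli walks.
Since the hitting time is the same whether or not a blocked jump is carried out, the determinant is a martingale along the TASEP dynamics, and the theorem follows.
No transition probability formula, determinantal point process, biorthogonalization or analytic continuation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

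\subsection{Background and literature}

Much of what is known about the Kardar--Parisi--Zhang (KPZ) universality class comes from exact formulas for a few models, among them the totally asymmetric simple exclusion process (TASEP).
Sch\"utz~\cite{Sch97} wrote the transition probabilities of continuous-time TASEP as determinants.
From these, \cite{Sas05,BFPS07} built a signed determinantal point process whose kernel is specified by a biorthogonalization problem.
Matetski, Quastel and Remenik~\cite{MQR21} solved that problem for general initial data by means of a random walk hitting time, and constructed the KPZ fixed point by rescaling the resulting formula.
Their method was carried over to discrete time in~\cite{Ara20,MR23}.

Rates depending on both the particle and the time were treated by Bisi, Liao, Saenz and Zygouras~\cite{BLSZ23}.
Their proof goes through the dual Robinson--Schensted--Knuth correspondence, the intertwining of~\cite{DW08}, non-intersecting paths and a determinantal point process.
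It then identifies the correlation kernel by a double induction, and removes an ordering assumption on the rates by analytic continuation.
Matetski and Remenik~\cite{MR23b} independently handled particle-dependent speeds, for a wider family of models, by explicit biorthogonalization.
More recently, Liu and Tripathi~\cite{LT26} rederived the path-integral formula of~\cite{MQR21} with the help of a determinant identity, and Rahman~\cite{Rah26} solved the biorthogonalization problem of homogeneous Bernoulli last passage percolation in terms of difference Gon\v{c}arov polynomials.

The work closest to ours is that of Nica, Quastel and Remenik~\cite{NQR20}, who checked directly that the determinant of~\cite{MQR21} solves the backward equation of homogeneous, continuous-time TASEP.
In that setting particles move one at a time, and the equation reduces to a linear identity between kernels.
The authors point out that their proof does not work for discrete-time TASEP.
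Here we give a direct proof in discrete time, with inhomogeneous rates.

\subsection{Our result and approach}

Fix $N\geq1$ and parameters $q_1,\dots,q_N>1$ and $p_1,p_2,\ldots>0$.
Let $W_r=(W_{r,1},\dots,W_{r,N})$, $r\geq1$, where the $W_{r,k}\in\{0,1\}$ are independent and
\[
\P(W_{r,k}=1)=\frac{p_rq_k}{1+p_rq_k}.
\]
The particles start from $Y(0)=\bm y=(y_1>\dots>y_N)\in\Z^N$ and evolve by
\begin{equation}\label{eq:dynamics}
Y_k(r)=\min\{Y_{k-1}(r)-1,\;Y_k(r-1)+W_{r,k}\},\qquad k=1,\dots,N,
\end{equation}
where $Y_0\equiv\infty$.

We recall the kernels of~\cite{BLSZ23}, writing composition of kernels on $\Z$ as a product.
Let $Q_k(x,x'):=q_k^{x'-x}\1_{x'<x}$ and $Q_{(m,n]}:=Q_{m+1}\cdots Q_n$, with $Q_{(n,n]}:=I$.
For $1\leq j\leq k\leq N$ and $0\leq r\leq t$, set
\begin{align*}
\cS_{[j,k],(r,t]}(x,x')&:=\oint_{\Gamma_0}\dz\,z^{x'-x}\prod_{\ell=j}^k\frac{q_\ell-z}{z}\prod_{\ell=r+1}^t(1+p_\ell z),\\
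\bS_{[j,k],(r,t]}(x,x')&:=-\oint_{\Gamma_{\bm q}}\dz\,z^{x'-x}\prod_{\ell=j}^k\frac{(q_\ell-1)z}{q_\ell-z}\prod_{\ell=r+1}^t\frac1{1+p_\ell z}.
\end{align*}
Both contours are positively oriented: $\Gamma_0$ is a small circle around $0$, and $\Gamma_{\bm q}$ surrounds $q_1,\dots,q_N$ but neither $0$ nor any $-1/p_\ell$.

Let $S=(S_0>S_1>\dots>S_N)$ be the random walk whose $k$-th step has transition kernel $(q_k-1)Q_k$.
We write $\bP_x$ and $\bE_x$ for its law and expectation when $S_0=x$.
For $\bm\xi$ in the Weyl chamber $\sfW_N:=\{\bm\xi\in\Z^N\colon\xi_1\geq\dots\geq\xi_N\}$, define
\[
\tau=\tau_{\bm\xi}:=\min\{0\leq j<N\colon S_j>\xi_{j+1}\},\qquad\min\varnothing:=\infty,
\]
and, for $1\leq m,n\leq N$,
\begin{align}
\bS^{\epi(\bm\xi)}_{[1,n],(r,t]}(x,x')&:=\frac{\bE_x\big[\bS_{[\tau+1,n],(r,t]}(S_\tau,x')\1_{\tau<n}\big]}{\prod_{\ell=1}^n(q_\ell-1)},\label{eq:epi}\\
K^{\bm\xi}_{(r,t]}(m,\cdot\,;n,\cdot)&:=-Q_{(m,n]}\1_{m<n}+\cS_{[1,m],(r,t]}\,\bS^{\epi(\bm\xi)}_{[1,n],(r,t]}.\label{eq:K}
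\end{align}
The expectation in~\eqref{eq:epi} is a finite sum, because $\xi_n<S_\tau\leq x$ on $\{\tau<n\}$.

\begin{theorem}[{\cite[Theorem 1.1]{BLSZ23}}]\label{thm:main}
Let $t\geq0$, $1\leq k_1<\dots<k_d\leq N$ and $s_1,\dots,s_d\in\R$.
With $K:=K^{\bm y}_{(0,t]}$ and $\chi_s(k_i,x):=\1_{x<s_i}$, we have
\begin{equation}\label{eq:main}
\P\big(Y_{k_i}(t)\geq s_i\text{ for }1\leq i\leq d\big)=\det(I-\chi_sK\chi_s)_{\ell^2(\{k_1,\dots,k_d\}\times\Z)}.
\end{equation}
\end{theorem}

The statement in~\cite{BLSZ23} has the further hypothesis $p_rq_k<1$ for all $r,k$, which we will not need.
The determinant in~\eqref{eq:main} is defined by its Fredholm series; Remark~\ref{rem:trace} gives the trace class interpretation.

Our proof rests on one identity, Proposition~\ref{prop:product}.
It expresses the kernel through a product in which each particle has its own factor, and in which time enters only by averaging the $k$-th factor over a free walk of the $k$-th particle.
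The random part of each factor has rank one, so these averages can be taken out of the determinant one after another.
This is how we deal with simultaneous jumps, and it shows that the determinant evolves as if the particles did not interact.
Restoring the exclusion rule does not alter $\tau$, so the determinant also solves the backward equation of TASEP.
It remains to evaluate it when no time has elapsed, and then the matrix is either unitriangular or has a zero column.

Several ideas are borrowed.
From~\cite{NQR20} we take the plan of verifying a backward equation, the observations that moving one particle is a rank-one change and that the walk $S$ does not detect a blocked move, and the use of a zero column at time zero.
Trading an interaction for a boundary condition on a free evolution is the principle of the coordinate Bethe ansatz; see~\cite{Sch97} and, in discrete time, \cite{BC15}.
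Our factors are the summation operators that solve the boundary value problems of~\cite{MQR21} and~\cite[\S4.2]{BLSZ23}; iterated sums of this kind also define the Gon\v{c}arov polynomials used in~\cite{Rah26}.
What we add is the averaged product formula, its direct derivation from~\eqref{eq:epi}, and its consequence for the determinant (Proposition~\ref{prop:free}).
No result of the papers cited is used in the proof.

\subsection{Outline of the article}

In~\S\ref{sec:product} we relate the kernel and its determinants to independent walks.
In~\S\ref{sec:dynamics} we bring in the exclusion rule and prove Theorem~\ref{thm:main}.

\section{Hitting kernels and independent walks}\label{sec:product}

After recording three elementary identities in~\S\ref{subsec:local}, we prove the product formula in~\S\ref{subsec:product} and take determinants in~\S\ref{subsec:averaging}.
Throughout this section, $0\leq r\leq t$ and $\bm\xi\in\sfW_N$ are fixed, and we drop the subscript $(r,t]$ from $\cS$ and $\bS$.
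We let
\[
X:=\bm\xi+W_{r+1}+\dots+W_t
\]
be the positions reached from $\bm\xi$ when exclusion is ignored.
The coordinates of $X$ are independent and take finitely many values.
All the compositions of kernels below are finite sums.

\subsection{Local operators}\label{subsec:local}

Define
\[
D_k(x,x'):=q_k\1_{x'=x+1}-\1_{x'=x},\qquad R_\ell(x,x'):=\1_{x'=x}+p_\ell\1_{x'=x-1},
\]
and let $D_{(n,m]}:=D_{n+1}\cdots D_m$ and $R:=R_{r+1}\cdots R_t$, empty products being $I$.
Composing a kernel of the form $\oint\dz z^{x'-x}\varphi(z)$ with $D_k$ or $R_\ell$, on either side, multiplies $\varphi(z)$ by $(q_k-z)/z$ or $1+p_\ell z$, respectively.
Moreover, expanding $z/(q_\ell-z)=\sum_{i\geq1}q_\ell^{-i}z^i$ gives
\begin{equation}\label{eq:Qintegral}
Q_{(j,n]}(x,x')=\oint_{\Gamma_0}\dz\,z^{x'-x}\prod_{\ell=j+1}^n\frac{z}{q_\ell-z}.
\end{equation}
Hence all the $Q$-, $D$- and $R$-operators commute, $D_kQ_k=I$, and
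\begin{align}
\cS_{[1,m]}&=D_{(0,m]}R,\label{eq:id1}\\
\bS_{[j,n]}D_n&=\begin{cases}(q_n-1)\,\bS_{[j,n-1]}&\text{if }j<n,\\0&\text{if }j=n,\end{cases}\label{eq:id2}\\
(\bS_{[j+1,n]}R)(x,x')&=\bP(S_n=x'\mid S_j=x)\qquad\text{if }j<n\text{ and }x>x'.\label{eq:id3}
\end{align}
In the case $j=n$ of~\eqref{eq:id2}, no pole is left inside $\Gamma_{\bm q}$.
For~\eqref{eq:id3}, note that when $x>x'$ the integrand of~\eqref{eq:Qintegral} is $O(|z|^{-2})$ at infinity, so $\oint_{\Gamma_0}$ may be replaced there by $-\oint_{\Gamma_{\bm q}}$.

\subsection{A product formula for the kernel}\label{subsec:product}

For $a\in\Z$, let
\begin{equation}\label{eq:J}
J_k^a(x,x'):=q_k^{x'-x}\big(\1_{x>x'}-\1_{x>a}\big).
\end{equation}
Every column of $J_k^a$ has finite support, and the column $x'=a$ is zero.
For $\bm\eta\in\Z^N$, not necessarily ordered, let
\begin{equation}\label{eq:L}
L^{\bm\eta}(m,\cdot\,;n,\cdot):=D_{(n,m]}\1_{n\leq m}-D_{(0,m]}\,J_1^{\eta_1}\cdots J_n^{\eta_n}.
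\end{equation}

\begin{proposition}[Product formula]\label{prop:product}
We have $K^{\bm\xi}_{(r,t]}=\E\big[L^X\big]$.
\end{proposition}

\begin{proof}
Write $H_n:=\bS^{\epi(\bm\xi)}_{[1,n]}$ and $H_0:=0$.
For $1\leq n\leq N$ and $x\in\Z$, we claim that
\begin{equation}\label{eq:H}
H_nD_n=H_{n-1},\qquad(H_nR)(x,\xi_n)=Q_{(0,n]}(x,\xi_n).
\end{equation}
The first identity follows by applying~\eqref{eq:id2} inside the expectation~\eqref{eq:epi}.
For the second, we have $S_\tau>\xi_{\tau+1}\geq\xi_n$ on $\{\tau<n\}$, so~\eqref{eq:id3} and the Markov property give
\[
(H_nR)(x,\xi_n)=\frac{\bP_x(\tau<n,\;S_n=\xi_n)}{\prod_{\ell=1}^n(q_\ell-1)}.
\]
The condition $\tau<n$ is redundant, since $S_n=\xi_n$ forces $S_{n-1}>\xi_n$.
This proves~\eqref{eq:H}.

Now let $U_n:=Q_{(0,n]}-RH_n$.
As $R$ commutes with $Q_{(0,n]}$, \eqref{eq:H} yields
\begin{equation}\label{eq:U}
U_0=I,\qquad U_nD_n=U_{n-1},\qquad(U_nR)(x,\xi_n)=0.
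\end{equation}
For each row of $U_n$, this is a first-order difference equation with one boundary condition.
To solve it, fix $x$ and put $g(b):=q_n^{-b}U_n(x,b)$.
Since $R_\ell(b,b')=(1+p_\ell q_n)\,q_n^{b'-b}\,\P(W_{\ell,n}=b-b')$, the function $b\mapsto R(b,\xi_n)$ is a positive multiple of $q_n^{-b}\,\P(X_n=b)$.
Thus~\eqref{eq:U} reads
\[
g(b-1)-g(b)=q_n^{-b}\,U_{n-1}(x,b),\qquad\E[g(X_n)]=0.
\]
By telescoping,
\[
g(x')-g(X_n)=\sum_{b\in\Z}q_n^{-b}\,U_{n-1}(x,b)\big(\1_{b>x'}-\1_{b>X_n}\big).
\]
Multiplying by $q_n^{x'}$ and taking expectations, we get $U_n=U_{n-1}\,\E[J_n^{X_n}]$.
By independence, $U_n=\E[J_1^{X_1}\cdots J_n^{X_n}]$.

Finally, by~\eqref{eq:K} and~\eqref{eq:id1},
\[
K^{\bm\xi}_{(r,t]}(m,\cdot\,;n,\cdot)=-Q_{(m,n]}\1_{m<n}+D_{(0,m]}\big(Q_{(0,n]}-U_n\big)=D_{(n,m]}\1_{n\leq m}-D_{(0,m]}U_n,
\]
because $D_{(0,m]}Q_{(0,n]}$ equals $Q_{(m,n]}$ if $m<n$ and $D_{(n,m]}$ otherwise.
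\end{proof}

\begin{example}[The first particle]
For $m=n=1$, \eqref{eq:L} gives $L^{\bm\eta}(1,x;1,x')=q_1^{x'-x}\1_{x=\eta_1}$.
Hence $K^{\bm\xi}_{(r,t]}(1,x;1,x')=q_1^{x'-x}\,\P(X_1=x)$.
This kernel has rank one, and its Fredholm determinant on $\{x<s\}$ is $1-\P(X_1<s)$, as expected.
\end{example}

\subsection{Averaging the determinant}\label{subsec:averaging}

For a kernel $M$ on $\{1,\dots,N\}\times\Z$ and a finite subset $A$ of this space, let $\det(M)_A$ be the determinant of $M$ restricted to $A\times A$, with $\det(M)_\varnothing:=1$.

\begin{proposition}[Free evolution]\label{prop:free}
For every finite set $A$,
\[
\det\big(I-K^{\bm\xi}_{(r,t]}\big)_A=\E\big[\det(I-L^X)_A\big].
\]
\end{proposition}

\begin{proof}
For $0\leq k\leq N$, let $M_k$ be the restriction of $I-\E[L^X\mid X_1,\dots,X_k]$ to $A\times A$.
By independence, this conditional expectation replaces each factor $J_j^{X_j}$ with $j>k$ by its mean $\bar J_j$.
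For $k\geq1$, \eqref{eq:J} gives
\[
J_k^{X_k}=J_k^0+uv^\top,\qquad u(x):=q_k^{-x}\big(\1_{x>0}-\1_{x>X_k}\big),\qquad v(x'):=q_k^{x'},
\]
where $u$ has finite support.
Substituting into~\eqref{eq:L}, we find $M_k=C+\alpha\beta^\top$, where $C$ depends only on $X_1,\dots,X_{k-1}$ and
\[
\alpha(m,x):=\big(D_{(0,m]}J_1^{X_1}\cdots J_{k-1}^{X_{k-1}}u\big)(x),\qquad
\beta(n,x'):=\1_{n\geq k}\,\big(v^\top\bar J_{k+1}\cdots\bar J_n\big)(x').
\]
The vector $\beta$ is deterministic, and $\det(C+\alpha\beta^\top)=\det C+\beta^\top\operatorname{adj}(C)\,\alpha$ is affine in $\alpha$.
Therefore
\[
\E[\det M_k\mid X_1,\dots,X_{k-1}]=\det\E[M_k\mid X_1,\dots,X_{k-1}]=\det M_{k-1}.
\]
It follows that $\det M_0=\E[\det M_N]$, which is the claim by Proposition~\ref{prop:product}.
\end{proof}

\section{Fredholm determinants and TASEP dynamics}\label{sec:dynamics}

In~\S\ref{subsec:terminal} we reduce the right-hand side of~\eqref{eq:main} to a finite determinant, which we evaluate when $r=t$.
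In~\S\ref{subsec:exclusion} we complete the proof.
With the data of Theorem~\ref{thm:main} fixed, we set
\[
A:=\{(k_i,x)\colon1\leq i\leq d,\ x\in\Z,\ y_N\leq x<s_i\},\qquad
F_r(\bm\xi):=\det\big(I-K^{\bm\xi}_{(r,t]}\big)_A
\]
for $0\leq r\leq t$ and $\bm\xi\in\sfW_N$.

\subsection{Initial and terminal values}\label{subsec:terminal}

Both computations use the same vanishing property.
Let $\eta_1>\dots>\eta_N$ be integers, so that $\eta_n+n$ is non-increasing in $n$.
Then
\begin{equation}\label{eq:support}
K^{\bm\eta}_{(r,t]}(m,x;n,x')=-Q_{(m,n]}(x,x')\1_{m<n}\qquad\text{whenever }x+m<\eta_n+n.
\end{equation}
Indeed, by~\eqref{eq:id1}, $\cS_{[1,m],(r,t]}(x,b)=0$ unless $b\leq x+m$.
A walk started at such a $b$ satisfies $S_j\leq\eta_n+n-1-j\leq\eta_{j+1}$ for all $j<n$.
So $\tau_{\bm\eta}\geq n$, and the second term of~\eqref{eq:K} vanishes.

\begin{proposition}\label{prop:ends}
\leavevmode
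\begin{enumerate}
\item[(i)] The Fredholm determinant in~\eqref{eq:main} equals $F_0(\bm y)$.
\item[(ii)] If $\eta_1>\dots>\eta_N\geq y_N$, then $F_t(\bm\eta)=\prod_{i=1}^d\1_{\eta_{k_i}\geq s_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Fredholm series is $\sum_B(-1)^{|B|}\det(K)_B$, where $B$ runs over the finite subsets of $\{(k_i,x)\colon1\leq i\leq d,\ x<s_i\}$.
If $B\not\subseteq A$, choose $(m,x)\in B$ with $x$ minimal.
Then $x<y_N$, so $x+m<y_N+N\leq y_n+n$ for every $n$.
By~\eqref{eq:support}, $K(m,x;n,x')=0$ for all $x'\geq x$, so the minor $\det(K)_B$ has a zero row.
The series thus reduces to the finite sum over $B\subseteq A$, which is $\det(I-K)_A$.

(ii) By Proposition~\ref{prop:product}, $K^{\bm\eta}_{(t,t]}=L^{\bm\eta}$.
Call a label $k_i$ \emph{good} if $\eta_{k_i}\geq s_i$.
If $(m,x)\in A$ and $m$ is good, then $x+m<\eta_m+m\leq\eta_n+n$ for $n\leq m$, and~\eqref{eq:support} gives
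\begin{equation}\label{eq:good}
L^{\bm\eta}(m,x;n,x')=0\qquad\text{for all }n\leq m\text{ and }x'\in\Z.
\end{equation}
If all of $k_1,\dots,k_d$ are good, then $L^{\bm\eta}$ is strictly triangular on $A$, and $F_t(\bm\eta)=1$.

Otherwise, let $n$ be the largest $k_i$ that is not good.
Then $(n,\eta_n)\in A$, and we examine the corresponding column $\big(L^{\bm\eta}(m,x;n,\eta_n)\big)_{(m,x)\in A}$.
Its entries with $m>n$ vanish by~\eqref{eq:good}.
Those with $m\leq n$ equal $\1_{m=n}\1_{x=\eta_n}$ by~\eqref{eq:L}, since $J_n^{\eta_n}(\cdot,\eta_n)=0$.
Hence $I-L^{\bm\eta}$ has a zero column on $A$, and $F_t(\bm\eta)=0$.
\end{proof}

\subsection{The exclusion rule}\label{subsec:exclusion}

The interaction between the particles has played no role so far.
We now show that it does not affect the hitting time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1\leq r\leq t$, and write $\bm\xi:=Y(r-1)+W_r$ and $\bm\eta:=Y(r)$.
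Since $Y(r-1)$ is strictly decreasing and $W_r\in\{0,1\}^N$, we have $\bm\xi\in\sfW_N$.

We claim that $\tau_{\bm\xi}=\tau_{\bm\eta}$ for every path of $S$.
By~\eqref{eq:dynamics}, $\eta_1=\xi_1$ and $\eta_{j+1}=\min\{\eta_j-1,\xi_{j+1}\}$ for $j\geq1$.
In particular $\tau_{\bm\eta}\leq\tau_{\bm\xi}$, with equality if $\tau_{\bm\eta}$ is $0$ or $\infty$.
If $\tau_{\bm\eta}=j$ with $1\leq j<N$, then
\[
\eta_{j+1}<S_j\leq S_{j-1}-1\leq\eta_j-1.
\]
This forces $\eta_{j+1}=\xi_{j+1}$, so $\tau_{\bm\xi}=j$ as well, and the claim is proved.
The kernel~\eqref{eq:K} depends on the configuration only through the hitting time, so
\begin{equation}\label{eq:blocking}
F_r(Y(r))=F_r(Y(r-1)+W_r).
\end{equation}

On the other hand, for any fixed strictly decreasing $\bm\zeta\in\Z^N$, Proposition~\ref{prop:free} at times $r$ and $r-1$ gives
\begin{equation}\label{eq:step}
\E[F_r(\bm\zeta+W_r)]=\E\big[\det(I-L^{\bm\zeta+W_r+\dots+W_t})_A\big]=F_{r-1}(\bm\zeta).
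\end{equation}
As $W_r$ is independent of $Y(0),\dots,Y(r-1)$, \eqref{eq:blocking} and~\eqref{eq:step} show that $\big(F_r(Y(r))\big)_{0\leq r\leq t}$ is a martingale.
Particles never move left, so $Y_N(t)\geq y_N$ and Proposition~\ref{prop:ends}(ii) applies to $Y(t)$.
We obtain
\[
F_0(\bm y)=\E[F_t(Y(t))]=\P\big(Y_{k_i}(t)\geq s_i\text{ for }1\leq i\leq d\big),
\]
which is~\eqref{eq:main} by Proposition~\ref{prop:ends}(i).
\end{proof}

\begin{remark}\label{rem:trace}
After a conjugation, which leaves the Fredholm series unchanged, $\chi_sK\chi_s$ is trace class, so~\eqref{eq:main} also holds for the operator-theoretic determinant.
To see this, multiply $K(m,x;n,x')$ by $2^{nx'-mx}$ and restrict to $x,x'<\max_is_i$.
The first term of~\eqref{eq:K} is bounded and supported on $\{m<n,\ x'<x\}$, where this weight is summable.
By~\eqref{eq:support}, the second term is supported on the finitely many rows with $x\geq y_N$.
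Each of these rows is bounded as $x'\to-\infty$, because $\Gamma_{\bm q}$ can be placed in $\{|z|>1\}$.
The conjugated kernel therefore has absolutely summable entries, and so is trace class.
\end{remark}

\end{document}
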